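\documentclass[reqno,12pt]{amsart}
\usepackage[body={17cm,21cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\PGO}{{\mathbf{PGO}}}
\newcommand{\PGU}{{\mathbf{PGU}}}
\newcommand{\PGSp}{{\mathbf{PGSp}}}
\newcommand{\Nrd}{{\mathrm{Nrd}}}
\newcommand{\qf}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exam}[defi]{Example}
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}

\begin{document}

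\title{The $R$-triviality of adjoint groups of hermitian forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in characteristic zero the adjoint group of a generic hermitian form of even rank $n\geq 8$ over a quadratic field extension is not $R$-trivial, hence not stably rational. In all other ranks every such group is $R$-trivial. The same holds for quaternionic hermitian forms with $12$ in place of $8$, and for the product of an $r$-fold Pfister form and a form of dimension $n$ with $2^{r+1}+4$ in place of $8$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field of characteristic different from $2$. We study the similitudes of a quadratic form
\begin{equation}\label{eq:q}
	q=\pi\otimes\varphi,
\end{equation}
where $\pi$ is an $r$-fold Pfister form over $F$ with $r\geq 1$, and $\varphi$ has dimension $n\geq 2$. If $r=1$ or $2$, then $\pi$ is the norm form of a quadratic \'etale algebra or of a quaternion algebra $K$, and $q$ is the form $x\mapsto h(x,x)$ attached to a hermitian form $h$ of rank $n$ over $K$ with its canonical involution. Every hermitian form over $K$ occurs in this way. Thus (\ref{eq:q}) gives rise to three families of adjoint groups: $\PGU(h)$ of type $A_{n-1}$ for $r=1$, $\PGSp(h)$ of type $C_n$ for $r=2$, and $\PGO^+(q)$ for any $r$. All these groups split over an extension of $F$ of degree at most $2$.

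The rationality problem for adjoint classical groups has a long history. Voskresenski\u{\i} and Klyachko \cite{VK85} proved that adjoint groups of type $A_{n-1}$ are rational for $n$ odd. Merkurjev \cite{Me96} computed $R$-equivalence on adjoint classical groups in terms of similarity factors, proved stable rationality in type $C_n$ for $n$ odd, and found the first adjoint groups which are not stably rational. Further groups which are not $R$-trivial were constructed by Gille \cite{Gi97} and Bhaskhar \cite{Bh14} for quadratic forms of trivial discriminant, by Berhuy, Monsurr\`o and Tignol \cite{BMT04} in types ${}^2A_{n-1}$, $C_n$ and ${}^1D_n$ with $4\mid n$, and by Preeti and Soman \cite{PS17} and Barry and Tignol \cite{BT19} in type ${}^2A_{n-1}$ for the other even $n\geq 6$. See \cite{AB26b,BR26} for examples over small fields. In the positive direction, Parimala, Tignol and Weiss \cite{PTW12} proved that $\PGO^+(q)$ is $R$-trivial when $r=1$ and $\varphi$ has dimension $6$ and trivial discriminant. Other cases of $R$-triviality were obtained by Archita and Becher \cite{AB25,AB26a}, and Archita \cite{Ar26} treated two cases in type $C_n$, one of them with $n=6$ and trivial discriminant.

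However, the counterexamples of type ${}^2A_{n-1}$ above come from hermitian forms over division algebras of even index. To our knowledge, it has remained open whether the adjoint group of an ordinary hermitian form over a quadratic field extension is always stably rational, or even $R$-trivial, and likewise for the other two families. We show that the answer is negative, and we find the exact ranks in which it is so. In characteristic zero, the groups attached to (\ref{eq:q}) are $R$-trivial for all $F$, $\pi$ and $\varphi$ if and only if
\begin{equation}\label{eq:range}
	n \text{ is odd}\qquad\text{or}\qquad n\leq 2^{r+1}+2 .
\end{equation}
So $R$-triviality first fails in rank $8$ for $\PGU(h)$ and in rank $12$ for $\PGSp(h)$.

Behind (\ref{eq:range}) lies a question on norms. An element which is a norm from two quadratic extensions is, up to a square, a norm from their compositum. This fails for three quadratic extensions, by examples of Shapiro, Tignol and Wadsworth \cite[\S 5]{STW82} which use a dyadic valuation, and Gille \cite{Gi97} turned such a failure into a non-rational adjoint group. We replace the quadratic extensions by $m$ Pfister forms $\pi\otimes\qf{1,d_i}$ with a common $r$-fold factor, and prove that the analogous statement holds for $m\leq 2^r+1$ and fails for $m\geq 2^r+2$.

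In Section 2, by comparing modulo $2$ times the maximal ideal of a dyadic valuation the representations of one element by several Pfister forms, we construct similarity factors which are not $R$-trivial. This also gives a semisimple group over $\CC(a,b,t)$ which is split by a quadratic extension and has nontrivial $R$-equivalence. In Section 3, we prove $R$-triviality in the range (\ref{eq:range}), over any field of characteristic different from $2$, using the fact that $2^r+1$ points in the space of $\pi$ lie on a sphere or a hyperplane.

\bigskip
{\bf Terminology.} Quadratic forms over fields of characteristic different from $2$ are nondegenerate. For a form $q$ over $F$, we write $D(q)$ for the set of its nonzero values and $G(q)=\{\mu\in F^\times:\mu q\cong q\}$. For forms $q_1,\dots,q_m$ of even dimension, $H(q_1,\dots,q_m)$ is the subgroup of $F^\times$ generated by $F^{\times2}$ and the groups $N_{L/F}(L^\times)$, where $L$ runs through the finite extensions of $F$ over which all the $q_i$ are hyperbolic. An $r$-fold Pfister form is a form $\psi=\qf{1,a_1}\otimes\cdots\otimes\qf{1,a_r}$. It satisfies $D(\psi)=G(\psi)$, and it is hyperbolic as soon as it is isotropic \cite[Chapter X]{Lam05}. Scharlau's norm principle says that $N_{L/F}(G(q_L))\subset G(q)$ for any finite extension $L/F$ \cite[Chapter VII, 4.3]{Lam05}.

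A connected linear group $\bG$ over $F$ is \emph{$R$-trivial} if $\bG(L)/R=1$ for every field extension $L/F$. Stably rational groups, and more generally retract rational groups over an infinite field, are $R$-trivial (cf.\ \cite{CTS77}, \cite[Proposition 1]{Me96}).

\section{The construction of similarity factors}\label{sec2}

We begin by translating the problem into one about the form (\ref{eq:q}).

\begin{lem}\label{lem:mer}
	Let $q$ be as in (\ref{eq:q}). Then $\PGO^+(q)(F)/R\cong G(q)/H(q)$. The same group is isomorphic to $\PGU(h)(F)/R$ if $r=1$, and to $\PGSp(h)(F)/R$ if $r=2$.
\end{lem}
\begin{proof}
	Let $(A,\sigma)$ be a central simple algebra with involution, with centre $C$ and $C^\sigma=F$. By \cite[Theorem 1]{Me96}, the group of $R$-equivalence classes of proper projective similitudes of $(A,\sigma)$ over $F$ is the group of multipliers of proper similitudes, modulo the elements $\sigma(x)x$ with $x\in C^\times$ and the norms from the finite extensions of $F$ over which $\sigma$ is hyperbolic. Since $q$ has improper isometries, every element of $G(q)$ is the multiplier of a proper similitude. This gives the first assertion.

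	Let $r=1$ or $2$. If $K$ is split, then the adjoint group of $h$ is split and $q$ is hyperbolic, so both sides are trivial. Suppose that $K$ is not split. By Jacobson's theorem \cite[Chapter 10, \S1]{Sch85}, two hermitian forms over $K$ are isometric if and only if the attached quadratic forms are isometric, and $h$ is hyperbolic if and only if $q$ is. Hence the group of multipliers of $h$ is $G(q)$. Moreover, an extension of $F$ makes the adjoint involution of $h$ hyperbolic if and only if it makes $q$ hyperbolic; both happen if it splits $K$. Finally $N_{K/F}(K^\times)\subset H(q)$ if $r=1$. The other two assertions follow.
\end{proof}

\begin{lem}\label{lem:one}
	If $\psi$ is a Pfister form of dimension at least $2$, then $D(\psi)\subset H(\psi)$.
\end{lem}
\begin{proof}
	We may assume that $\psi=\qf{1}\perp\psi'$ is anisotropic. An element of $D(\psi)$ is either a square or of the form $x^2+d$ with $d\in D(\psi')$. In the second case it is a norm from the field $F(\sqrt{-d})$, over which $\psi$ is isotropic, hence hyperbolic.
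\end{proof}

Let $k$ be an algebraically closed field of characteristic zero. Choose a valuation $v$ on $k$, of any rank, which extends the $2$-adic valuation of $\Q$. Its value group $\Gamma$ is divisible, and its residue field $\tilde k$ is algebraically closed of characteristic $2$. \emph{From now until Proposition \ref{prop:explicit}, we take}
\begin{equation}\label{eq:F}
	F=k(a_1,\dots,a_r,b,t_1,\dots,t_l),
\end{equation}
a purely transcendental extension of $k$ in the indicated variables. We extend $v$ to $F$ as the Gauss valuation: the value of a polynomial is the least value of its coefficients. (Chapman and Tignol \cite{CT19} used such valuations to study the linkage of Pfister forms.) Let $\cO$ be the valuation ring, $\fm$ its maximal ideal, and $x\mapsto\bar x$ the reduction map. The value group of $F$ is $\Gamma$, and its residue field is the rational function field $\kappa=\tilde k(a_1,\dots,a_r,b,t_1,\dots,t_l)$. We shall use the subfields
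$$\kappa^2\ \subset\ \kappa_0=\kappa^2(a_1,\dots,a_r)\ \subset\ \kappa_1=\kappa_0(b)=\kappa_0\oplus b\kappa_0 .$$

Put $N=2^r$. We index the coordinates of $F^N$ and $\kappa^N$ by the subsets $S$ of $\{1,\dots,r\}$, we write $a_S=\prod_{i\in S}a_i$, and on both spaces we define
$$\pi(x)=\sum_S a_Sx_S^2,\qquad B(x,y)=\sum_S a_Sx_Sy_S .$$
Over $F$, the form $\pi$ is the Pfister form $\qf{1,a_1}\otimes\cdots\otimes\qf{1,a_r}$. The $a_S$ are a basis of $\kappa_0$ over $\kappa^2$, so $\pi:\kappa^N\to\kappa_0$ is an additive bijection. Define $\varepsilon:\kappa_0\to\kappa$ by $\varepsilon(\pi(x))=x_\emptyset$. For $x,y\in\kappa^N$, the coefficient of $a_\emptyset=1$ in $\pi(x)\pi(y)$ with respect to this basis is $\sum_S a_S^2x_S^2y_S^2=B(x,y)^2$. Therefore
\begin{equation}\label{eq:eps}
	B(x,y)=\varepsilon\big(\pi(x)\pi(y)\big)\qquad\text{for }x,y\in\kappa^N .
\end{equation}

For $z\in\cO^N$, we consider the $(r+1)$-fold Pfister form
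\begin{equation}\label{eq:qz}
	q_z=\pi\otimes\qf{1,\,b-\pi(z)},\qquad q_z(x,y)=\pi(x)+(b-\pi(z))\,\pi(y).
\end{equation}
It represents $b=\pi(z)+(b-\pi(z))$. Since $b-\pi(\bar z)\notin\kappa_0$, the reduction of $q_z$ has no nontrivial zero in $\kappa^{2N}$. Dividing a vector by a coordinate of least value, we deduce that for $x,y\in F^N$,
\begin{equation}\label{eq:int}
	q_z(x,y)\in\cO\quad\Longrightarrow\quad x,y\in\cO^N\ \text{ and }\ \overline{q_z(x,y)}\in\kappa_1 .
\end{equation}
So the reductions of the forms $q_z$ all take their values in $\kappa_1$. The next lemma tells these forms apart by working modulo $2\fm$.

\begin{lem}\label{lem:key}
	Let $z\in\cO^N$, and let $f\in\cO^\times$ be represented by both $q_0$ and $q_z$. Write $\bar f=f_0+bf_1$ with $f_0,f_1\in\kappa_0$, and let $w\in\kappa^N$ be the vector with $\pi(w)=f_0f_1$. Then $B(w,\bar z)\in\kappa_1$.
\end{lem}
\begin{proof}
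	Write $f=q_0(x,y)=q_z(x',y')$. Since $D(\pi)$ is a group, there is $u\in F^N$ with $\pi(u)=\pi(z)\pi(y')$. By (\ref{eq:int}), the vectors $x,y,x',y'$ lie in $\cO^N$, and then so does $u$. We have
	\begin{equation}\label{eq:two}
		\pi(x)+b\,\pi(y)=\pi(x')-\pi(u)+b\,\pi(y').
	\end{equation}
	Reducing modulo $\fm$, we get $f_0=\pi(\bar x)=\pi(\bar x'+\bar u)$ and $f_1=\pi(\bar y)=\pi(\bar y')$. Hence $x'=x+u+\delta$ and $y'=y+\delta'$, where all coordinates of $\delta$ and $\delta'$ lie in $\fm$. Substituting this in (\ref{eq:two}), we obtain
	$$2B(x,u)+2B(x+u,\delta)+2b\,B(y,\delta')+q_0(\delta,\delta')=0 .$$
	Since $\sqrt2\in k$, dividing by $2$ gives
	$$B(x,u)+q_0\big(\delta/\sqrt2,\ \delta'/\sqrt2\big)\in\fm .$$
	The second term therefore lies in $\cO$, and by (\ref{eq:int}) its residue lies in $\kappa_1$. So $B(\bar x,\bar u)\in\kappa_1$. On the other hand $\pi(\bar u)=\pi(\bar z)f_1$, and (\ref{eq:eps}) gives
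	$$B(\bar x,\bar u)=\varepsilon\big(f_0f_1\,\pi(\bar z)\big)=B(w,\bar z).\qedhere$$
\end{proof}

\begin{defi}\label{def:rigid}
	A finite subset $Z\subset\cO^N$ is \emph{rigid} if $0\in Z$, and if $w=0$ is the only vector of $\kappa^N$ such that $B(w,\bar z)\in\kappa_1$ for all $z\in Z$.
\end{defi}

For $x\in F^\times$, choose $\nu\in k^\times$ with $v(\nu)=v(x)$, and let $\rho(x)$ be the class of $\overline{x/\nu}$ modulo $\kappa_0^\times$. As $\tilde k\subset\kappa^2$, this class does not depend on $\nu$, and we get a homomorphism
$$\rho:F^\times\longrightarrow\kappa^\times/\kappa_0^\times .$$
It is trivial on squares, and $\rho(b)\neq1$. We now follow $\rho$ along a rational curve by means of Gauss valuations; a similar device is used in \cite[Proposition 3.1]{STZ26}, in residue characteristic different from $2$.

\begin{lem}\label{lem:newton}
	Let $Z$ be rigid, and let $f=\sum_{j=0}^d e_js^j\in F[s]$ with $e_0e_d\neq0$. Suppose that $f$ is represented over $F(s)$ by $q_z$ for every $z\in Z$. Then $\rho(e_0)=\rho(e_d)$.
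\end{lem}
\begin{proof}
	The field $F(s)$ is again of the form (\ref{eq:F}). Its residue field is $\kappa(s)$, and the roles of $\kappa_0$ and $\kappa_1$ are played by $\kappa_0(s^2)$ and $\kappa_1(s^2)$. Note that a polynomial of $\kappa[s]$ which lies in $\kappa_i(s)$ has its coefficients in $\kappa_i$.

	First, $Z$ remains rigid over $F(s)$. Indeed, let $w\in\kappa(s)^N$ satisfy $B(w,\bar z)\in\kappa_1(s^2)$ for all $z\in Z$. After multiplying by a nonzero square, we may assume $w=\sum_j w_js^j$ with $w_j\in\kappa^N$. Then $B(w_j,\bar z)\in\kappa_1$ for all $j$ and $z$, so every $w_j$ is zero.

	Since $\Gamma$ is divisible, $f$ has a Newton polygon, which runs from the index $0$ to the index $d$. It suffices to prove $\rho(e_i)=\rho(e_j)$ for two consecutive vertices $i<j$. There is $\gamma\in\Gamma$ such that the minimum of $v(e_p)+p\gamma$ over $0\leq p\leq d$ is attained both at $p=i$ and at $p=j$. Choose $\eta,\nu\in k^\times$ with $v(\eta)=\gamma$ and $v(\nu)=v(e_i)+i\gamma$, and put $g(s)=f(\eta s)/\nu\in\cO[s]$. The coefficients of $s^i$ and $s^j$ in $\bar g$ are nonzero, and their classes modulo $\kappa_0^\times$ are $\rho(e_i)$ and $\rho(e_j)$.

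	As $\nu$ is a square, the unit $g$ is represented over $F(s)$ by $q_z$ for every $z\in Z$. Write $\bar g=g_0+bg_1$ with $g_0,g_1\in\kappa_0(s^2)$. By Lemma \ref{lem:key} and the rigidity of $Z$ over $F(s)$, we have $g_0g_1=0$. So the coefficients of $\bar g$ all lie in $\kappa_0$, or all lie in $b\kappa_0$. In both cases $\rho(e_i)=\rho(e_j)$.
\end{proof}

\begin{prop}\label{prop:norm}
	Let $Z=\{z_1,\dots,z_m\}$ be rigid. Then $b\in D(q_{z_i})$ for every $i$, but $b\notin H(q_{z_1},\dots,q_{z_m})$.
\end{prop}
\begin{proof}
	We have already seen that $b\in D(q_{z_i})$. Let $L/F$ be a finite extension over which all the $q_{z_i}$ are hyperbolic, and let $\theta\in L^\times$. The polynomial $f=N_{L(s)/F(s)}(s+\theta)$ is monic, with constant term $N_{L/F}(\theta)$. By Scharlau's norm principle, $f$ is a similarity factor of each $q_{z_i}$ over $F(s)$, hence a value of it. Lemma \ref{lem:newton} gives $\rho(N_{L/F}(\theta))=1$. So $\rho$ is trivial on $H(q_{z_1},\dots,q_{z_m})$, while $\rho(b)\neq1$.
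\end{proof}

To pass from several Pfister forms to a single form we use Laurent series, as Gille does in \cite{Gi97}. The following lemma holds for any field $F$ of characteristic zero. Let $F'=F((c_1))\cdots((c_m))$, with its henselian valuation of value group $\Z^m$ and residue field $F$. Every $x\in F'^\times$ is uniquely the product of an element $\lambda(x)\in F^\times$, a monomial $c^e$ with $e\in\Z^m$, and a principal unit. The map $\lambda:F'^\times\to F^\times$ is a homomorphism.

\begin{lem}\label{lem:laurent}
	Let $q_1,\dots,q_m$ be Pfister forms of dimension at least $2$ over $F$, and let $q=c_1q_1\perp\cdots\perp c_mq_m$ over $F'$. Then $\lambda(H(q))\subset H(q_1,\dots,q_m)$.
\end{lem}
\begin{proof}
	Let $L/F'$ be a finite extension such that $q_L$ is hyperbolic. We must show that $\lambda(N_{L/F'}(L^\times))\subset H(q_1,\dots,q_m)$. Let $E$ be the residue field of $L$. The maximal unramified subextension of $L/F'$ is $E'=E((c_1))\cdots((c_m))$. We have $\lambda\circ N_{E'/F'}=N_{E/F}\circ\lambda$, and $N_{E/F}$ maps $H(q_{1,E},\dots,q_{m,E})$ into $H(q_1,\dots,q_m)$. Replacing $F$ by $E$, we may assume that $L$ has residue field $F$.

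	Let $\Delta$ be the value group of $L$, and let $V$ be the kernel of $\Z^m/2\Z^m\to\Delta/2\Delta$. Principal units are squares by Hensel's lemma. So for each $e\in V$, viewed as an element of $\{0,1\}^m$, there is $u_e\in F^\times$ such that $u_ec^e$ is a square in $L$. We distinguish three cases.

	(1) The group $V$ contains two independent elements $e,e'$. Then $L$ contains the totally ramified biquadratic extension $M=F'(\sqrt{u_ec^e},\sqrt{u_{e'}c^{e'}})$. The group $M^\times$ is generated by $F'^\times$, the two square roots and the principal units, and all of these have square norm in $F'$. Hence $\lambda(N_{L/F'}(L^\times))\subset F^{\times2}$.

	(2) The values of $c_1,\dots,c_m$ are pairwise distinct in $\Delta/2\Delta$. By Springer's theorem the residue forms of the hyperbolic form $q_L$ are hyperbolic. These are $q_1,\dots,q_m$, so $H(q_1,\dots,q_m)=F^\times$.

	(3) In the remaining case $V=\{0,e\}$ with $c^e=c_ic_j$ for some $i\neq j$, and $c_i,c_j$ are the only two variables with the same value in $\Delta/2\Delta$. Put $u=u_e$. By Springer's theorem, $q_i\perp uq_j$ and the forms $q_p$ with $p\neq i,j$ are hyperbolic over $F$. Thus $q_j\cong -uq_i$. Since $q_j$ represents $1$, we get $-u\in D(q_i)$ and $q_j\cong q_i$. So $H(q_1,\dots,q_m)=H(q_i)$, and this group contains $-u$ by Lemma \ref{lem:one}. Now $L$ contains $M=F'(\sqrt{uc_ic_j})$, and $M^\times$ is generated by $F'^\times$, the square root and the principal units. The square root has norm $-uc_ic_j$. Hence $\lambda(N_{L/F'}(L^\times))$ lies in the group generated by $F^{\times2}$ and $-u$.
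\end{proof}

\begin{prop}\label{prop:explicit}
	Let $Z=\{z_1,\dots,z_m\}$ be rigid. Over $F(c_1,\dots,c_m)$, let
	$$\varphi=c_1\qf{1,\,b-\pi(z_1)}\perp\cdots\perp c_m\qf{1,\,b-\pi(z_m)}$$
	and $q=\pi\otimes\varphi$. Then $b\in G(q)$ and $b\notin H(q)$.
\end{prop}
\begin{proof}
	We have $q=c_1q_{z_1}\perp\cdots\perp c_mq_{z_m}$ and $b\in D(q_{z_i})=G(q_{z_i})$, so $b\in G(q)$. Norms are compatible with extension of scalars, so $H(q)\subset H(q_{F'})$. If $b\in H(q)$, then Lemma \ref{lem:laurent} gives $b=\lambda(b)\in H(q_{z_1},\dots,q_{z_m})$, which contradicts Proposition \ref{prop:norm}.
\end{proof}

It remains to choose a rigid set. This leads to our main result.

\begin{thm}\label{thm:main}
	Let $k_0$ be a field of characteristic zero, let $r\geq1$, and let $n\geq2^{r+1}+4$ be even. Over the rational function field $F_0=k_0(a_1,\dots,a_r,x_1,\dots,x_n)$, let
	$$q=\qf{1,a_1}\otimes\cdots\otimes\qf{1,a_r}\otimes\qf{x_1,\dots,x_n}.$$
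	Then $G(q_L)\neq H(q_L)$ for some extension $L/F_0$. The group $\PGO^+(q)$ is not $R$-trivial, hence neither stably rational nor retract rational.
\end{thm}
\begin{proof}
	Let $k$ be an algebraic closure of $k_0$ and let $m=n/2$, so that $m\geq N+2$. In (\ref{eq:F}), we take as variables, besides $a_1,\dots,a_r,b$, the elements $t_1,\dots,t_N$ and the coordinates of vectors $z_i$ for $1\leq i\leq m-1$, $i\neq N+1$. We put
	$$z_{N+1}=t_1z_1+\cdots+t_Nz_N,\qquad z_m=0 .$$

	The set $\{z_1,\dots,z_m\}$ is rigid. Indeed, let $w\in\kappa^N$ be such that all $\beta_i=B(w,\bar z_i)$ lie in $\kappa_1$. Then $\beta_{N+1}=t_1\beta_1+\cdots+t_N\beta_N$. The elements $1,t_1,\dots,t_N$ are linearly independent over $\kappa_1$, so $\beta_1=\cdots=\beta_N=0$. Since $\bar z_1,\dots,\bar z_N$ is a basis of $\kappa^N$ and $B$ is nondegenerate, $w=0$.

	The $(m-1)N$ coordinates of $z_1,\dots,z_{m-1}$ generate $F$ over $k(a_1,\dots,a_r,b)$, so they are algebraically independent over this field. Hence so are $\pi(z_1),\dots,\pi(z_{m-1})$. It follows that the elements $a_1,\dots,a_r$, $c_i$ and $c_i(b-\pi(z_i))$, for $1\leq i\leq m$, are algebraically independent over $k$. We may therefore embed $F_0$ in $L=F(c_1,\dots,c_m)$ by
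	$$a_j\mapsto a_j,\qquad x_{2i-1}\mapsto c_i,\qquad x_{2i}\mapsto c_i(b-\pi(z_i)).$$
	Then $q_L$ is the form of Proposition \ref{prop:explicit}, so $G(q_L)\neq H(q_L)$. By Lemma \ref{lem:mer}, we have $\PGO^+(q)(L)/R\neq1$.
\end{proof}

Taking $r=1$ and $r=2$ in Theorem \ref{thm:main} and applying Lemma \ref{lem:mer} over $L$, we obtain the following.

\begin{cor}\label{cor:herm}
	With the notation of Theorem \ref{thm:main}, let $h$ be the hermitian form $\qf{x_1,\dots,x_n}$ over $K$, where $n$ is even.
	\begin{enumerate}
		\item If $K=F_0(\sqrt{-a_1})$ and $n\geq8$, then $\PGU(h)$ is not $R$-trivial.
		\item If $K$ is the quaternion algebra $(-a_1,-a_2)$ and $n\geq12$, then $\PGSp(h)$ is not $R$-trivial.
	\end{enumerate}
	In particular, these groups are not stably rational.
\end{cor}

\begin{exam}\label{exam1}
	Let $L=\CC(a,b,t_1,t_2,c_1,\dots,c_4)$, and let $h$ be the hermitian form
	$$c_1\qf{1,b}\perp c_2\qf{1,\,b-1}\perp c_3\qf{1,\,b-a}\perp c_4\qf{1,\,b-t_1^2-at_2^2}$$
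	of rank $8$ over $L(\sqrt a)$. Then $h$ has a similitude with multiplier $b$, and its class in $\PGU(h)(L)/R$ is nontrivial.
\end{exam}
\begin{proof}
	Take $\pi=\qf{1,a}$ and $Z=\{(0,0),(1,0),(0,1),(t_1,t_2)\}$. If $w_1$, $aw_2$ and $t_1w_1+t_2aw_2$ lie in $\kappa_1$, then $w_1=w_2=0$. So $Z$ is rigid, and Proposition \ref{prop:explicit} and Lemma \ref{lem:mer} apply.
\end{proof}

If the group is not required to be adjoint, three variables are enough.

\begin{exam}\label{exam2}
	Let $F=\CC(a,b,t)$, and let $Q_1,\dots,Q_5$ be the quaternion algebras
	$$(a,b),\quad(a,\,b-1),\quad(a,\,b-a),\quad(a,\,b-t^2),\quad(a,\,b-at^2).$$
	Let $\bG$ be the quotient of $\prod_i\mathbf{SL}_1(Q_i)$ by the diagonal subgroup $\mu_2$. Then $\bG$ is split by $F(\sqrt a)$, and $\bG(F)/R\neq1$.
\end{exam}
\begin{proof}
	The first assertion is clear. The norm forms of the $Q_i$ are the forms $q_z$ for $\pi=\qf{1,a}$ and $z$ in $Z=\{(0,0),(1,0),(0,1),(t,0),(0,t)\}$. This set is rigid because $t\notin\kappa_1$. We have $\bG=\widetilde\bG/\mathbb G_m$, where $\widetilde\bG\subset\prod_i\mathbf{GL}_1(Q_i)$ consists of the tuples whose five reduced norms are equal. Write $\Nrd$ for their common value. By Hilbert's Theorem 90, $\rho\circ\Nrd$ induces a homomorphism on $\bG(F)$. It is nontrivial, since $b$ is a reduced norm of each $Q_i$.

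	Let $g$ be a point of $\bG$ over the semilocal ring of $\mathbb P^1_F$ at $0$ and $\infty$. It lifts to a point of $\widetilde\bG$ over this ring. The reduced norm of the lift is a function $f=f_1/f_2$, where $f_1,f_2\in F[s]$ have the same degree and do not vanish at $0$. Lemma \ref{lem:newton}, applied to $f_1f_2=ff_2^2$, gives $\rho(f(0))=\rho(f(\infty))$. So our homomorphism factors through $\bG(F)/R$.
\end{proof}

\begin{rem}
	The number of variables in Example \ref{exam2} is the least possible. Over the function field of a complex curve or surface, a semisimple group of classical type which is split by a cyclic extension has trivial $R$-equivalence (see \cite[\S4]{CGP04} for surfaces; over a curve the group is quasi-split).
\end{rem}

\section{The case $n$ odd or $n\leq 2^{r+1}+2$}\label{sec3}

In this section $F$ is any field of characteristic different from $2$, and $\pi$ is any $r$-fold Pfister form on $F^N$, where $r\geq1$ and $N=2^r$. We denote by $B$ the symmetric bilinear form with $B(x,x)=\pi(x)$. The first two lemmas are variants of standard facts on similarity factors.

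\begin{lem}\label{lem:dec}
	Suppose that $\pi$ is anisotropic. Let $\varphi$ be a form of dimension $n\geq0$, and let $\mu\in G(\pi\otimes\varphi)$ with $\mu\notin D(\pi)$. Then $n=2m$ is even, and
	$$\pi\otimes\varphi\cong c_1q_1\perp\cdots\perp c_mq_m,$$
	where $c_i\in F^\times$ and each $q_i$ is a Pfister form $\pi\otimes\qf{1,d_i}$ which represents $\mu$.
\end{lem}
\begin{proof}
	We argue by induction on $n$, the case $n=0$ being trivial. Write $\varphi=\qf{c,x_2,\dots,x_n}$. The form $\pi\otimes\varphi$ represents $c$, hence also $\mu c$. So there are vectors $z,y_j\in F^N$ with
	$$\mu c=c\,\pi(z)+d,\qquad d=\sum_{j\geq2}x_j\pi(y_j).$$
	Since $\mu\notin D(\pi)$, we have $d\neq0$, and in particular $n\geq2$. Replacing $x_j$ by $x_j\pi(y_j)$ whenever $y_j\neq0$ does not change $\pi\otimes\varphi$ up to isometry. After this change $\qf{x_2,\dots,x_n}$ represents $d$, so it is isometric to $\qf{d}\perp\varphi'$ for some $\varphi'$. Therefore
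	$$\pi\otimes\varphi\cong cq_1\perp(\pi\otimes\varphi'),\qquad q_1=\pi\otimes\qf{1,d/c}.$$
	The form $q_1$ represents $\mu=\pi(z)+d/c$, so $\mu\in G(q_1)$. By Witt cancellation $\mu\in G(\pi\otimes\varphi')$, and the induction hypothesis applies to $\varphi'$.
\end{proof}

\begin{lem}\label{lem:poly}
	Let $q_1,\dots,q_m$ be forms of even dimension over $F$. Let $f\in F[s]$ have leading coefficient $e$ and satisfy $f(0)\neq0$. If $f$ is a similarity factor of every $q_i$ over $F(s)$, then $f(0)/e\in H(q_1,\dots,q_m)$.
\end{lem}
\begin{proof}
	Let $p$ be a monic irreducible factor of $f$ of odd multiplicity, let $L=F[s]/(p)$, and let $\theta\in L$ be the class of $s$. The second residue of $q_i$ at $p$ is zero, and that of $fq_i$ is the Witt class of a form similar to $q_{i,L}$. So every $q_{i,L}$ is hyperbolic, and $p(0)=N_{L/F}(-\theta)$ lies in $H(q_1,\dots,q_m)$. Up to a square, $f(0)/e$ is the product of these elements $p(0)$.
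\end{proof}

\begin{prop}\label{prop:sphere}
	Let $q_i=\pi\otimes\qf{1,d_i}$ with $d_i\in F^\times$, for $1\leq i\leq m$. If $1\leq m\leq2^r+1$, then
	$$D(q_1)\cap\cdots\cap D(q_m)=H(q_1,\dots,q_m).$$
\end{prop}
\begin{proof}
	Write $H=H(q_1,\dots,q_m)$. By Scharlau's norm principle, $H\subset G(q_i)=D(q_i)$ for each $i$. Conversely, let $\mu$ lie in every $D(q_i)$. We may assume that $\pi$ is anisotropic, since otherwise $H=F^\times$. By Lemma \ref{lem:one},
	\begin{equation}\label{eq:Dpi}
		D(\pi)\subset H(\pi)\subset H,
	\end{equation}
	so we may also assume $\mu\notin D(\pi)$. Then $\mu=\pi(z_i)+d_i\pi(y_i)$ with $z_i,y_i\in F^N$ and $\pi(y_i)\neq0$. Replacing $d_i$ by $d_i\pi(y_i)$, we may assume that $d_i=\mu-\pi(z_i)$.

	The $m$ homogeneous linear equations
	\begin{equation}\label{eq:sphere}
		\alpha\,\pi(z_i)-2B(z_i,w)=\tau\qquad(1\leq i\leq m)
	\end{equation}
	in $N+2>m$ unknowns have a nonzero solution $(\alpha,w,\tau)\in F\times F^N\times F$. In other words, the points $z_i$ lie on a sphere or on a hyperplane. If $w=0$, then $\alpha\neq0$ and all the $\pi(z_i)$ are equal. In this case all the $q_i$ are equal, and $\mu\in H$ by Lemma \ref{lem:one}.

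	Suppose $w\neq0$, so that $\pi(w)\neq0$. Put $\theta=2s+\alpha s^2\in F[s]$. Then $1+\alpha\theta=(1+\alpha s)^2$, and by (\ref{eq:sphere}) we have
	\begin{align*}
		\pi(z_i+\theta w)+d_i(1+\alpha s)^2
		&=\pi(z_i)+2\theta B(z_i,w)+\theta^2\pi(w)+(1+\alpha\theta)(\mu-\pi(z_i))\\
		&=\mu+(\alpha\mu-\tau)\,\theta+\pi(w)\,\theta^2 .
	\end{align*}
	This polynomial $f(s)$ does not depend on $i$. It is a value, hence a similarity factor, of every $q_i$ over $F(s)$. We have $f(0)=\mu$. Since $\theta$ is nonconstant, the leading coefficient of $f$ is $\pi(w)$ times a square, and it lies in $H$ by (\ref{eq:Dpi}). Lemma \ref{lem:poly} now gives $\mu\in H$.
\end{proof}

\begin{rem}
	The bound $2^r+1$ cannot be improved, by Proposition \ref{prop:norm} applied to the rigid set with $2^r+2$ elements in the proof of Theorem \ref{thm:main}.
\end{rem}

\begin{thm}\label{thm:pos}
	Let $q=\pi\otimes\varphi$ be as in (\ref{eq:q}). Suppose that $n$ is odd or $n\leq2^{r+1}+2$. Then $G(q_L)=H(q_L)$ for every extension $L/F$, and $\PGO^+(q)$ is $R$-trivial. So is $\PGU(h)$ if $r=1$, and so is $\PGSp(h)$ if $r=2$.
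\end{thm}
\begin{proof}
	The hypotheses are preserved by extension of scalars. By Lemma \ref{lem:mer}, it is enough to show that every $\mu\in G(q)$ lies in $H(q)$. This is clear if $\pi$ is isotropic. If $\mu\in D(\pi)$, then $\mu\in H(\pi)\subset H(q)$ by Lemma \ref{lem:one}. Otherwise Lemma \ref{lem:dec} shows that $n=2m$ is even and that $q\cong c_1q_1\perp\cdots\perp c_mq_m$, where each $q_i=\pi\otimes\qf{1,d_i}$ represents $\mu$. Here $m\leq2^r+1$, so Proposition \ref{prop:sphere} gives $\mu\in H(q_1,\dots,q_m)\subset H(q)$.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:pos} together give the criterion (\ref{eq:range}). For hermitian forms it reads as follows.

\begin{cor}\label{cor:final}
	Let $n\geq2$, and consider fields of characteristic zero.
	\begin{enumerate}
		\item The group $\PGU(h)$ is $R$-trivial for every hermitian form $h$ of rank $n$ over every quadratic field extension if and only if $n$ is odd or $n\leq6$.
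		\item The group $\PGSp(h)$ is $R$-trivial for every hermitian form $h$ of rank $n$ over every quaternion algebra if and only if $n$ is odd or $n\leq10$.
	\end{enumerate}
\end{cor}

\begin{rem}
	For $n$ odd, the conclusion of Theorem \ref{thm:pos} was already known from \cite{VK85,Me96}. For $n$ even we prove only $R$-triviality, and we do not decide whether these groups are stably rational. The proof of Theorem \ref{thm:main} needs a valuation of residue characteristic $2$, so it says nothing about fields of odd characteristic.
\end{rem}

\end{document}
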